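\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{conj}[lem]{Conjecture}

\def\a{\alpha} \def\b{\beta} \def\g{\gamma} \def\G{\Gamma}
\def\Sym{{\rm Sym}} \def\Alt{{\rm Alt}} \def\Aut{{\rm Aut}}
\def\Inn{{\rm Inn}} \def\Ch{{\rm Ch}} \def\PSU{{\rm PSU}} \def\SO{{\rm SO}}
\def\cP{\mathcal{P}} \def\cW{\mathcal{W}}
\def\f{\noindent}
\def\qed{\hfill $\Box$} \def\demo{\f {\bf Proof}\hskip10pt}

\begin{document}

\begin{center}
{\bf\large The Burness-Giudici Conjecture on\\
Wreath Products with an Arbitrary Top Group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the Saxl graph of a permutation group, two points are joined when they form
a base. The Burness-Giudici conjecture predicted that any two vertices have a
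common neighbor if the group is primitive of base size two. Rizzoli and Thomas
recently refuted it by means of wreath products $L\wr P$ in product action.

We prove the conjecture for such groups, with $P$ an arbitrary transitive group
of degree $k$, whenever any two points have at least $C|L_\a||P|^{1/k}$ common
neighbors in the Saxl graph of $L$, where $C$ is an absolute constant. If most
pairs are bases for $L$, this differs only by a constant factor from the
condition that $L\wr P$ has base size two. We also prove the conjecture for
every primitive twisted wreath product with socle $T^k$ and point stabilizer of
order at most $(|T|/(C\log^2|T|))^k$. The main tool is a bound for the number
of ways in which an element of prime order in a transitive group can act near a
given point. It makes the local lemma available for distinguishing colorings.
\end{abstract}

\section{Introduction}
Let $G$ be a transitive permutation group on a finite set $\Omega$. A subset of
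$\Omega$ is a {\em base} if only the identity fixes it pointwise, and $b(G)$
denotes the least size of a base; see \cite{BC} for a survey. When $b(G)=2$,
the bases of size two are the edges of the {\em Saxl graph} $\Sigma(G)$. This
graph was introduced by Burness and Giudici \cite{BG}, together with the
following conjecture.

\begin{conj}$($BG-Conjecture$)$
Any two vertices of $\Sigma(G)$ have a common neighbor whenever $G$ is
primitive and $b(G)=2$.
\end{conj}

Freedman, Huang, Lee and Rekv\'enyi \cite{FHLR} extended the conjecture to all
base sizes. They use the {\em generalized Saxl graph}, in which two points are
joined if they lie in a common base of size $b(G)$.

The BG-Conjecture was verified in \cite{BG} for several families, including
certain large groups of diagonal and twisted wreath type. Burness and Huang
\cite{BH1} proved it for almost simple groups with soluble stabilizers, and
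socles of Lie rank one are treated further in \cite{CD,CDL}. For groups in
product action, Burness and Huang \cite{BH2} showed that the conjecture implies
an apparently stronger property of the components. Rizzoli and Thomas \cite{RT}
then disproved both the conjecture and its extension. Their three further
families of base-two counterexamples, of affine, product and twisted wreath
type, all consist of wreath products in product action. This raises the
question of how much of the conjecture survives for such groups.

Throughout, $L\le\Sym(\G)$ is transitive and not regular, $P$ is transitive on
$I=\{1,\dots,k\}$ with $k\ge2$, and $L\wr P$ acts on $\G^k$ in product action.
A coloring of $I$ is {\em distinguishing} if no nontrivial element of $P$
preserves it. Let $D(P)$ be the least number of colors in such a coloring. The
$P$-orbit of a distinguishing coloring has length $|P|$, so that
\begin{equation}\label{DP}
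|P|^{1/k}\le D(P).
\end{equation}
Let $r_b(L)$ be the number of regular orbits of $L$ on $\G^b$. By a theorem of
Bailey and Cameron \cite{BC},
\begin{equation}\label{BCeq}
b(L\wr P)\le b\quad\Longleftrightarrow\quad r_b(L)\ge D(P).
\end{equation}

The usual way to find a common neighbor is to show that more than half of all
pairs are bases. This is not available here: if a proportion $\pi<1$ of the
pairs are bases for $L$, then the proportion for $L\wr P$ is at most $\pi^k$.
Our main result places no restriction on $k$ or on the structure of $P$. In the
next three theorems, $C$ denotes one absolute constant.

\begin{theorem}\label{main}
Let $t\ge1$. Suppose that any $t$ points of $\G$, not necessarily distinct,
have at least $\lambda$ common neighbors in $\Sigma(L)$, where
$$\lambda\ge C\,t\,|L_\a|\,|P|^{1/k}.$$
Then $b(L\wr P)=2$, and any $t$ points of $\G^k$ have at least $(\lambda/2)^k$
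common neighbors in $\Sigma(L\wr P)$. In particular, if the hypothesis holds
for $t=2$, then the BG-Conjecture is true for every primitive subgroup of
$L\wr P$.
\end{theorem}

When most tuples are bases for $L$, the condition we need matches
Eq(\ref{BCeq}) up to a constant, at every base size.

\begin{theorem}\label{dense}
Let $G\le L\wr P$ be transitive with $b=b(G)\ge2$. Suppose that at least three
quarters of the tuples in $\G^b$ have trivial stabilizer in $L$, and that
$r_b(L)\ge 4C\,D(P)$. Then any two vertices of the generalized Saxl graph of
$G$ have a common neighbor.
\end{theorem}

For twisted wreath products, no hypothesis on a component is needed. Set
$\theta(T)=n+1$ if $T\cong\Alt(n)$, and $\theta(T)=1$ for the other nonabelian
simple groups $T$. Thus $\theta(T)=O(\log|T|)$.

\begin{theorem}\label{tw}
Let $G$ be a primitive group of twisted wreath type with socle $T^k$, and let
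$t\ge1$. If
$$|G_\a|\le\Bigl(\frac{|T|}{C\,t\,\theta(T)^2}\Bigr)^k,$$
then $b(G)=2$, and any $t$ vertices of $\Sigma(G)$ have at least $(|T|/2)^k$
common neighbors.
\end{theorem}

\begin{rem}{\rm
(1) The bounds are close to best possible. In Theorem~\ref{tw}, the equality
$b(G)=2$ already forces $|G_\a|<|T|^k$. In Theorem~\ref{dense}, the constant
$4C$ cannot be replaced by $1$. Indeed, \cite[Section 5]{RT} gives a group $L$
of degree $60^6$, in which more than $99.9\%$ of the pairs are bases, such that
the conjecture fails for $L\wr\Sym(r_2(L))$.

(2) Let $L=\PSU(3,q)$ act on the cosets of $\SO(3,q)$. By the estimates in
\cite[Sections 4 and 5]{CDL}, two points have at least $(\frac19-o(1))|\G|$
common neighbors. So there is a constant $c>0$ such that, for large $q$, the
conjecture holds for $L\wr P$ whenever $D(P)\le cq^2$. On the other hand,
$b(L\wr P)=2$ forces $D(P)=O(q^2)$.

(3) For an affine example, let $1\ne X\le\mathbb{F}_q^*$ and
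$L=\mathbb{F}_q\rtimes X$. Then $\Sigma(L)$ is complete. Hence the conjecture
holds for every primitive affine group with monomial stabilizer $H\le X\wr P$,
provided $q\ge 2C|X||P|^{1/k}+2$.

(4) We do not treat the remaining range $D(P)\le r_b(L)<4C\,D(P)$. In
particular, we do not settle the question in \cite{RT} of whether the Saxl
graph of a primitive group always has diameter at most $3$, nor the conjecture
made there for almost simple and diagonal groups. The constant $C$ depends on
the constant in Proposition~\ref{LS}, and we have not computed it.}
\end{rem}

\f{\bf Outline of the proofs:} A common neighbor of $t$ points of $\G^k$ is
chosen coordinate by coordinate. The choice determines $t$ colorings of $I$,
which depend on one another, and all of them must be distinguishing. For a
single coloring, Duyan, Halasi and Mar\'oti \cite{DHM} proved that
$D(P)\le48|P|^{1/k}$. Their construction does not provide several dependent
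colorings at once, so we choose at random instead. The union bound over $P$, in
the manner of \cite{CNS}, fails because $P$ may contain many elements of small
support. We replace it by the local lemma \cite{EL}. For this purpose each
element of prime order is cut into connected pieces, and we show that few
pieces pass through a given point (Theorem~\ref{pieces}). As in \cite{DHM}, the
essential point is to keep track of alternating groups which act diagonally on
several blocks.

Theorems~\ref{main} and \ref{dense} are deduced from Theorem~\ref{pieces} in
Section 2, and Theorem~\ref{tw} in Section 3. Theorem~\ref{pieces} is proved in
Section 4, using an estimate established in Section 5. The dependencies are:
{\small
$$\begin{array}{lllll}
{\rm Th}~\ref{main},\ {\rm Th}~\ref{dense}&\leftarrow{\rm Th}~\ref{color}
&\leftarrow{\rm Th}~\ref{pieces}&\leftarrow{\rm Lem}~\ref{ask}
&\leftarrow{\rm Lem}~\ref{rows},\ {\rm Th}~\ref{small}\\
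&&\nwarrow{\rm Lem}~\ref{LLL}&&\\
{\rm Th}~\ref{tw}&\multicolumn{4}{l}{\leftarrow{\rm Th}~\ref{pieces},\
{\rm Lem}~\ref{LLL},\ {\rm Lem}~\ref{twist}}\\
{\rm Th}~\ref{small}&\multicolumn{4}{l}{\leftarrow{\rm Lem}~\ref{order},\
{\rm Lem}~\ref{ball}}
\end{array}$$}

\section{$G\le L\wr P$ in product action}
In this section we prove the following theorem, and then derive
Theorems~\ref{main} and \ref{dense} from it. From now on, set $B=|P|^{1/k}$.

\begin{theorem}\label{color}
Let $\xi_i$ $(i\in I)$ be independent random variables with finite ranges. Let
$c_1,\dots,c_t$ be colorings of $I$ such that $c_j(i)$ is a function of
$\xi_i$. Suppose that
$$\Pr(c_j(i)=a)\le\eta:=\frac1{CtB}$$
for all $i$, $j$ and every color $a$. Then, with probability at least $2^{-k}$,
all of $c_1,\dots,c_t$ are distinguishing for $P$.
\end{theorem}

\subsection{Pieces and the local lemma}
A {\em piece} is a pair $(S,g)$, where $g\in P$ has prime order $p$ and
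$S\subseteq I$ is a nonempty union of $p$-cycles of $g$. Set
$e(S,g)=(p-1)|S|/p$, so that $|S|\le 2e(S,g)$. The next theorem will be proved
in Section 4.

\begin{theorem}\label{pieces}
There is an absolute constant $C_1$ with the following properties.
\begin{itemize}
\item[\rm(1)] There is a set $\cW$ of pieces such that every element of prime
order in $P$ agrees with $g$ on $S$ for some $(S,g)\in\cW$, and
$$\sum_{(S,g)\in\cW,\ i\in S}(C_1B)^{-e(S,g)}\le1\quad\text{for all } i\in I.$$
\item[\rm(2)] Let $N$ be a minimal normal subgroup of $P$, with orbits of
length $m$. Set $\theta=m$ if $m\ge9$ and $N$ induces $\Alt(m)$ on each orbit,
and $\theta=1$ otherwise. There is a set $\cW$ of pieces such that every
element of prime order in $P$ agrees with $g$ on all $N$-orbits meeting $S$,
for some $(S,g)\in\cW$, and
$$\sum_{(S,g)\in\cW,\ i\in S}(C_1\theta^2B)^{-e(S,g)}\le1
\quad\text{for all } i\in I.$$
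\end{itemize}
\end{theorem}

We take $C=4C_1$. The following is a standard form of the local lemma. We
include its short proof.

\begin{lem}\label{LLL}
Let $\xi_i$ $(i\in I)$ be independent random variables. Let $\mathcal E$ be a
finite family of events, where $E\in\mathcal E$ is determined by the $\xi_i$
with $i$ in a nonempty set $S_E$. If
$$\sum_{E:\ i\in S_E}2^{|S_E|}\Pr(E)\le1\quad\text{for all } i\in I,$$
then with probability at least $2^{-k}$ no event of $\mathcal E$ occurs.
\end{lem}
\demo For $U\subseteq I$, let $z(U)$ be the probability that no event $E$ with
$S_E\subseteq U$ occurs. Since $z(\emptyset)=1$, it suffices to show that
$z(U)\ge\frac12z(U\setminus\{i\})$ for all $i\in U$. We use induction on $|U|$.
If $i\in S_E\subseteq U$, then the inductive hypothesis gives
$z(U\setminus S_E)\le2^{|S_E|-1}z(U\setminus\{i\})$. Moreover, $E$ is
independent of the variables indexed by $U\setminus S_E$. Hence
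$$z(U\setminus\{i\})-z(U)\le\sum_{E:\ i\in S_E\subseteq U}
\Pr(E)\,z(U\setminus S_E)\le\tfrac12z(U\setminus\{i\}),$$
as required. \qed

\subsection{The proofs of Theorems~\ref{color}, \ref{main} and \ref{dense}}
\f{\bf Proof of Theorem~\ref{color}:} Take $\cW$ from Theorem~\ref{pieces}.(1).
For $1\le j\le t$ and $(S,g)\in\cW$, consider the event that $c_j$ is constant
on each cycle of $g$ in $S$. It is determined by the $\xi_i$ with $i\in S$. A
cycle of length $p$ is monochromatic with probability at most $\eta^{p-1}$, so
the event has probability at most $\eta^{e(S,g)}$. Since $e(S,g)\ge1$ and
$4t\eta=(C_1B)^{-1}$, we have for each $i\in I$
\begin{equation}\label{sum}
t\sum_{(S,g)\in\cW,\ i\in S}2^{|S|}\eta^{e(S,g)}
\le\sum_{(S,g)\in\cW,\ i\in S}(4t\eta)^{e(S,g)}\le1.
\end{equation}
By Lemma~\ref{LLL}, with probability at least $2^{-k}$ none of these events
occurs. If some $c_j$ is not distinguishing, then it is preserved by an element
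of prime order. That element agrees with $g$ on $S$ for some $(S,g)\in\cW$, and
so one of the events occurs. \qed

\vskip3mm
We use the easy half of the argument behind Eq(\ref{BCeq}); see \cite{BC} and
\cite[Lemma 2.8]{BG}. Write $\omega(i)$ for the $i$-th coordinate of
$\omega\in\G^k$.

\begin{lem}\label{crit}
Let $\omega_1,\dots,\omega_b\in\G^k$. Suppose that each tuple
$(\omega_1(i),\dots,\omega_b(i))$ has trivial stabilizer in $L$, and that the
coloring which gives $i$ the $L$-orbit of this tuple is distinguishing for $P$.
Then $(\omega_1,\dots,\omega_b)$ has trivial stabilizer in $L\wr P$.
\end{lem}
\demo An element of the stabilizer induces a permutation of $I$ which preserves
the coloring. So it lies in $L^k$, and then each of its coordinates is trivial.
\qed

\vskip3mm
\f{\bf Proof of Theorem~\ref{main}:} Let $\a_1,\dots,\a_t\in\G^k$. Let
$\Lambda_i$ be the set of common neighbors of $\a_1(i),\dots,\a_t(i)$ in
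$\Sigma(L)$, so that $|\Lambda_i|\ge\lambda$. Choose $\g$ uniformly from
$\Lambda_1\times\cdots\times\Lambda_k$, and let $c_j(i)$ be the $L$-orbit of
$(\a_j(i),\g(i))$. An $L$-orbit on $\G^2$ contains at most $|L_\a|$ pairs with
a given first entry. Hence
$$\Pr(c_j(i)=a)\le|L_\a|/\lambda\le1/(CtB).$$
By Theorem~\ref{color}, at least $2^{-k}\lambda^k$ choices of $\g$ make all the
$c_j$ distinguishing. By Lemma~\ref{crit}, each such $\g$ forms a base with
every $\a_j$.

A base for $L\wr P$ is a base for each of its subgroups. A primitive subgroup
is not regular, since its degree is composite. This gives the last statement.
\qed

\vskip3mm
\f{\bf Proof of Theorem~\ref{dense}:} Let $\a_1,\a_2\in\G^k$. Let $\Lambda_i$
be the set of triples $(x,u_1,u_2)\in\G\times\G^{b-2}\times\G^{b-2}$ such that
$(\a_j(i),x,u_j)$ has trivial stabilizer in $L$ for $j=1,2$. As $L$ is
transitive, each of the two conditions fails for at most a quarter of all
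triples. So $\Lambda_i$ contains at least half of them.

Choose $\xi_i=(x,u_1,u_2)\in\Lambda_i$ uniformly and independently, and let
$c_j(i)$ be the $L$-orbit of $(\a_j(i),x,u_j)$. A regular orbit on $\G^b$
contains exactly $|L_\a|$ tuples with a given first entry. Using Eq(\ref{DP}),
we get
$$\Pr(c_j(i)=a)\le\frac{2|L_\a|}{|\G|^{b-1}}\le\frac2{r_b(L)}\le\frac1{2CB}.$$
By Theorem~\ref{color} with $t=2$ and Lemma~\ref{crit}, there is $\g\in\G^k$
such that both $(\a_1,\g)$ and $(\a_2,\g)$ extend to $b$-tuples with trivial
stabilizer in $G$. Since $b(G)=b$, each of these tuples has distinct entries.
So $\g$ is a common neighbor of $\a_1$ and $\a_2$. \qed

\section{$G$ of twisted wreath type}
In this section we prove Theorem~\ref{tw}. We first recall the structure of $G$
from \cite{LPS} and \cite[Section 4.7]{DM}. The socle
$V=T_1\times\cdots\times T_k$ is regular, with $T_i\cong T$ nonabelian simple,
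and $G=V\rtimes P$ with $P=G_\a$. The group $P$ acts faithfully and
transitively on the factors, which we index by $I$. Let $Q$ be the stabilizer
of $1\in I$ in $P$, and let $\varphi:Q\to\Aut(T)$ describe its action on $T_1$.
Then $\Inn(T)\le\varphi(Q)$. We may identify $V$ with the group of functions
$v:P\to T$ such that
\begin{equation}\label{fun}
v(xq)=v(x)^{\varphi(q)}\quad\text{for all } x\in P,\ q\in Q,
\end{equation}
where $P$ acts by $v^g(x)=v(gx)$.

As observed by Baddeley \cite{Bad}, $\varphi$ does not extend to any subgroup
$Q'$ with $Q<Q'\le P$. Otherwise the functions satisfying Eq(\ref{fun}) for all
$q\in Q'$ would form a proper nontrivial $P$-invariant subgroup of $V$,
contrary to the maximality of $P$ in $G$.

\begin{lem}\label{twist}
Let $N$ be a minimal normal subgroup of $P$, and let $\Delta$ be an $N$-orbit
on $I$. Then
\begin{itemize}
\item[\rm(1)] an element of $P$ fixing $\Delta$ pointwise centralizes $T_i$ for
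all $i\in\Delta$; and
\item[\rm(2)] if $N$ induces $\Alt(\Delta)$ and $|\Delta|\ge9$, then
$T\cong\Alt(|\Delta|-1)$.
\end{itemize}
\end{lem}
\demo By transitivity, we may assume that $1\in\Delta$ and $i=1$. Set $Q'=QN$.
This group stabilizes $\Delta$ and contains $Q$ properly. Let $J$ be the
pointwise stabilizer of $\Delta$ in $P$, and set $N_0=N\cap J$. Both $J$ and
$N_0$ lie in $Q$ and are normal in $Q'$. Recall that a subgroup of $\Aut(T)$
normalized by $\Inn(T)$ is trivial or contains $\Inn(T)$.

If $\varphi(Q\cap N)=1$, then $\varphi$ extends to $Q'$ through the isomorphism
$Q'/N\cong Q/(Q\cap N)$, which is impossible. Hence
$\Inn(T)\le\varphi(Q\cap N)$. In particular, $N$ is a direct product of
nonabelian simple groups.

Suppose that $\varphi(N_0)\ne1$. Then $\varphi(N_0)$ is both almost simple and
a direct product of simple groups, so $\varphi(N_0)=\Inn(T)$. The kernel $K$ of
$\varphi$ on $N_0$ is a product of simple factors of $N$, and it is normalized
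by $Q$. So $K$ is normal in $Q'$. The conjugation action of $Q'$ on
$N_0/K\cong\Inn(T)\cong T$ now extends $\varphi$, a contradiction. Therefore
$\varphi(N_0)=1$.

Since $[J,Q\cap N]\le N_0$, the group $\varphi(J)$ centralizes $\Inn(T)$, and
so it is trivial. This proves (1). In (2), the group
$(Q\cap N)/N_0\cong\Alt(|\Delta|-1)$ is simple, and its image in $\Aut(T)$
contains $\Inn(T)$. Hence it is isomorphic to $T$. \qed

\vskip3mm
\f{\bf Proof of Theorem~\ref{tw}:} Identify the vertices of $\Sigma(G)$ with
$V$. Then $\{\a,\g\}$ is a base if and only if $\g\a^{-1}$ has trivial
centralizer in $P$. Let $\a_1,\dots,\a_t\in V$, choose $\g\in V$ uniformly, and
set $y_j=\g\a_j^{-1}$. The coordinate $y_j(i)$ is uniform in $T_i$ and depends
only on $\g(i)$.

Fix a minimal normal subgroup $N$ of $P$, and take $\theta$ and $\cW$ from
Theorem~\ref{pieces}.(2). By Lemma~\ref{twist}.(2), $\theta\le\theta(T)$. For
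$1\le j\le t$ and $(S,g)\in\cW$, consider the event
$$y_j(i^g)=y_j(i)^g\quad\text{for all } i\in S.$$
On each cycle in $S$, one coordinate then determines the others. So the event
has probability at most $\eta^{e(S,g)}$, where now $\eta=1/|T|$. By hypothesis
$4t\eta\le(C_1\theta^2B)^{-1}$, and so Eq(\ref{sum}) holds again. By
Lemma~\ref{LLL}, at least $(|T|/2)^k$ choices of $\g$ avoid all these events.

Take such a $\g$, and suppose that some $h\in P$ of prime order centralizes
$y_j$. There is $(S,g)\in\cW$ such that $hg^{-1}$ fixes pointwise every
$N$-orbit meeting $S$. By Lemma~\ref{twist}.(1), $h$ and $g$ induce the same
isomorphism $T_i\to T_{i^g}$ for each $i\in S$. So the event attached to $j$
and $(S,g)$ occurs, a contradiction. Hence $\g$ forms a base with every $\a_j$.
\qed

\section{An upper bound for the number of pieces}
This section is devoted to Theorem~\ref{pieces}. We cut the support of an
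element of prime order into components, and show that a component can be
recovered from any one of its points by a short sequence of questions.

\subsection{Blocks and rows}
We build $P$-invariant partitions $\cP_0,\dots,\cP_h$ of $I$, where $\cP_0$
consists of the singletons and $\cP_h=\{I\}$. Suppose that
$\cP_{\ell-1}\ne\{I\}$ has been defined. Let $P_\ell$ be the permutation group
induced by $P$ on $\cP_{\ell-1}$, and choose a minimal normal subgroup $N_\ell$
of $P_\ell$. Each orbit of $N_\ell$ gives one member of $\cP_\ell$, namely its
union. In case (2) of Theorem~\ref{pieces} we take $N_1=N$. Since $N_\ell$ acts
trivially on $\cP_\ell$,
\begin{equation}\label{prod}
|N_1||N_2|\cdots|N_h|\le|P|.
\end{equation}

The members of $\cP_\ell$ are the {\em blocks} of {\em level} $\ell$. For
$\ell\ge1$ and $Y\in\cP_\ell$, let $\Ch(Y)$ be the set of blocks of level
$\ell-1$ inside $Y$. These are the {\em children} of $Y$, and $Y$ is their
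{\em parent}. Set $m_\ell=|\Ch(Y)|\ge2$. A block of level $\ell$ has at least
$2^\ell$ points.

Call the level $\ell$ {\em alternating} if $m_\ell\ge9$ and $N_\ell$ induces
$\Alt(m_\ell)$ on $\Ch(Y)$. This does not depend on $Y$. To treat both parts of
Theorem~\ref{pieces} together, we divide the levels $1,\dots,h$ into two
classes. In case (1), the {\em special} levels are the alternating ones, and we
set $\theta=1$. In case (2), the {\em special} levels are the alternating
levels $\ell\ge2$. All other levels are {\em ordinary}.

Let $A\ge1$ be the constant in Theorem~\ref{small}. Set $A_1=A\theta$, and
$A_\ell=A$ for $\ell\ge2$. Let $Y$ be a block of ordinary level $\ell$, and let
$P^Y$ be the group induced on $\Ch(Y)$ by the stabilizer of $Y$. Then
\begin{equation}\label{ord}
|P^Y|\le A_\ell^{m_\ell},\quad\text{and at most $A_\ell^s$ elements of $P^Y$
move exactly $s$ children.}
\end{equation}
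Indeed, $P^Y$ normalizes the transitive characteristically simple group induced
by $N_\ell$, so Theorem~\ref{small} applies unless $\ell$ is alternating. In
the remaining case, $\ell=1$ and $\theta=m_1$, and Eq(\ref{ord}) holds even for
$\Sym(m_1)$.

Now let $\ell$ be special. A {\em row} of level $\ell$ is the union of all
blocks of level $\ell-1$ which have the same stabilizer in $N_\ell$ as a given
one. The rows of level $\ell$ form a $P$-invariant partition of $I$. Let
$w_\ell$ be their common size.

\begin{lem}\label{rows}
Distinct children of a block of special level $\ell$ lie in distinct rows of
level $\ell$. Moreover,
$$\prod_{\ell\ {\rm special}}m_\ell^{1/w_\ell}\le9B.$$
\end{lem}
\demo Write $m=m_\ell$. Distinct points have distinct stabilizers in $\Alt(m)$,
which gives the first statement.

The group $N_\ell$ is a direct product of $u$ copies of $\Alt(m)$, for some
$u$. For each $Y\in\cP_\ell$, exactly one factor acts nontrivially on $\Ch(Y)$,
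and every factor does so for some $Y$. As $m\ge9$, the group $\Alt(m)$ has
exactly $m$ subgroups of index $m$. So there are exactly $um$ rows, that is,
$um=k/w_\ell$. From $m!/2\ge(m/3)^m$ we get
$|N_\ell|\ge(m_\ell/3)^{k/w_\ell}$. Hence Eq(\ref{prod}) gives
$$\prod_{\ell\ {\rm special}}(m_\ell/3)^{1/w_\ell}\le B.$$
Finally, $w_\ell\ge2^{\ell-1}$, so that $\sum_\ell1/w_\ell\le2$. \qed

\subsection{Components and the proof of Theorem~\ref{pieces}}
Let $g\in P$ have prime order $p$. A block or row $X$ is {\em moved} if
$X^g\ne X$. In that case $X,X^g,\dots,X^{g^{p-1}}$ are pairwise disjoint, and
every block inside $X$ is moved too. A {\em cell} of $g$ is a maximal moved
block. The cells partition the support of $g$ and are permuted by $g$, and the
parent of a cell is fixed by $g$. Join two points of the support if one of the
following holds:
\begin{itemize}
\item[(a)] their cells lie in the same $\langle g\rangle$-orbit;
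\item[(b)] their cells have the same parent, and the level of this parent is
ordinary;
\item[(c)] they lie in a common moved row.
\end{itemize}
The connected components of this graph are the {\em components} of $g$. If $S$
is a component, then $(S,g)$ is a piece. Every moved block or row which meets
$S$ is contained in $S$, together with its images under $\langle g\rangle$.

Set $S^*=S$ if level $1$ is special. If level $1$ is ordinary, let $S^*$ be the
union of the blocks of level $1$ which meet $S$. The {\em trace} of $(S,g)$ is
the pair formed by $S$ and the restriction of $g$ to $S^*$.

\begin{lem}\label{ask}
Let $i\in I$. One can assign a nonnegative number to each trace of a pair
$(S,g)$, where $g\in P$ has prime order and $S$ is a component of $g$
containing $i$, so that these numbers have sum at most $1$ and the trace of
$(S,g)$ receives at least
$$(2^5A^2\theta)^{-|S|}\,(9B)^{-e(S,g)}.$$
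\end{lem}

\f{\bf Proof of Theorem~\ref{pieces}:} Among all pairs $(S,g)$, with $g$ of
prime order and $S$ a component of $g$, let $\cW$ contain one pair for each
trace. Every element of prime order has a component, so it agrees with $g$ on
$S^*$ for some $(S,g)\in\cW$. In case (2), level $1$ is ordinary, and so $S^*$
is the union of the $N$-orbits meeting $S$. Since $|S|\le2e(S,g)$,
Lemma~\ref{ask} gives both inequalities with $C_1=9\cdot2^{10}A^4$. \qed

\subsection{The proof of Lemma~\ref{ask}}
Let $g\in P$ be an unknown element of prime order moving $i$, and let $S$ be
its component containing $i$. We find the trace of $(S,g)$ by asking questions
about $g$. Each question is determined by $i$ and the previous answers. Its
possible answers carry {\em weights} of sum at most $1$, in one of two ways.
Either the answer is a positive integer $s$, with weight $2^{-s}$; or it
belongs to a known list of length $d$, with weight $1/d$.

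The weight of a complete sequence of answers is the product of the weights of
its terms. This is the probability of producing that sequence when every
question is answered at random according to the weights. So the weights of all
complete sequences have sum at most $1$. It therefore suffices to show that the
answers determine the trace, and that the sequence belonging to $g$ has at
least the weight stated in the lemma.

\vskip3mm
{\it Step 1: The questions.}
\vskip2mm
First ask for the integer $p=|g|$. The {\em itinerary} of a block or row $X$ is
the sequence $X,X^g,\dots,X^{g^{p-1}}$. We maintain a set of {\em known}
points, initially $\{i\}$, and a subset of {\em finished} points, initially
empty.

The following subroutine applies to a moved block $Z$ whose parent $U$ has
special level $\ell$ and a known itinerary.
\begin{itemize}
\item[(R)] Let $X$ be the row of level $\ell$ containing $Z$. Ask whether $X$
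is moved. If it is, and no row of its $\langle g\rangle$-orbit has been treated
before, then ask for each $1\le j\le p-1$ which of the $m_\ell$ children of
$U^{g^j}$ lies in $X^{g^j}$, and declare all points of these $p$ rows known.
\end{itemize}
In every case the itinerary of $X$ is now known. By Lemma~\ref{rows},
$Z^{g^j}$ is the unique child of $U^{g^j}$ in $X^{g^j}$. So (R) determines the
itinerary of $Z$.

As long as some known point is unfinished, take the least such point $y$ and do
the following.
\begin{itemize}
\item[(i)] Ask for the level $\ell$ of the parent $Y$ of the cell $Z$
containing $y$. This determines $Z$ and $Y$. Recall that $Y^g=Y$.
\item[(ii)] If $\ell$ is special, apply (R) to $Z$. If $\ell$ is ordinary, and
this has not yet been done for $Y$, ask for the integer $s$ counting the moved
children of $Y$, then ask for the element of $P^Y$ induced by $g$, and declare
all points of the moved children known. In either case the itinerary of $Z$ is
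now known.
\item[(iii)] Run through the blocks $U\subseteq Z$ of positive level, in
decreasing order of level. If the level of $U$ is special, apply (R) to each
child of $U$. If it is ordinary, ask for each $0\le j\le p-1$ for the bijection
$\Ch(U^{g^j})\to\Ch(U^{g^{j+1}})$ induced by $g$. Exactly $|P^U|$ such
bijections are induced by elements of $P$. In either case we obtain the
itineraries of the children of $U$.
\item[(iv)] The itinerary of every point of $Z$ has now been found. Declare all
points of $Z\cup Z^g\cup\cdots\cup Z^{g^{p-1}}$ known and finished.
\end{itemize}

\vskip2mm
{\it Step 2: The answers determine the trace.}
\vskip2mm
By (a), (b) and (c), every known point lies in $S$. When the procedure stops,
all known points are finished. We claim that their set is closed under the
three relations. For (a) this follows from (iv), and for (b) from (ii).

For (c), let a finished point lie in a moved row $X$ of level $\ell$. The block
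of level $\ell-1$ containing this point is moved, so it lies in the cell of
that point. Hence one of its images under $\langle g\rangle$ lies in a cell $Z$
chosen in (i). The subroutine (R) was applied to that image, in (ii) or in
(iii). Therefore all points of $X$ are known, and the claim follows.

Thus the finished points form exactly $S$, and the action of $g$ on $S$ has
been determined. Suppose that level $1$ is ordinary, and let $Y\in\cP_1$ meet
$S$. If $Y$ is moved, then $Y\subseteq S$. Otherwise $Y$ is the parent of a
cell in $S$, and the action of $g$ on $Y$ was obtained in (ii). So the trace is
determined.

\vskip3mm
{\it Step 3: A lower bound for the weight.}
\vskip2mm
Set $n=|S|$ and $e=e(S,g)$. The set $S$ contains at most $n/2^{\ell-1}$ blocks
of level $\ell-1$, and so at most $2n$ blocks in all. We bound the total weight
of each kind of answer.
\begin{itemize}
\item[(1)] The answer $p$ has weight $2^{-p}\ge2^{-n}$.
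\item[(2)] In (i) we have $\ell\le2^{\ell-1}\le|Z|$, and the chosen cells are
disjoint. These answers contribute at least $2^{-n}$.
\item[(3)] The integers $s$ in (ii) count cells in $S$, each at most once. They
contribute at least $2^{-n}$.
\item[(4)] By Eq(\ref{ord}), an element of $P^Y$ in (ii) costs at most a factor
$A_\ell$ for each moved child of $Y$. Likewise, a bijection in (iii) at level
$\ell$ costs at most a factor $A_\ell$ for each child of $U^{g^j}$. The former
children are cells in $S$, and the latter are blocks in $S$ which are not
cells. No block is counted twice. So these answers contribute at least
$$\prod_{\ell\ge1}A_\ell^{-n/2^{\ell-1}}\ge(A^2\theta)^{-n}.$$
\item[(5)] The first question in (R) has two answers, and it is asked at most
once for each block in $S$. This contributes at least $2^{-2n}$.
\item[(6)] The other questions in (R) have weight $m_\ell^{-(p-1)}$ for each
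$\langle g\rangle$-orbit of moved rows of level $\ell$ in $S$. There are at
most $n/(pw_\ell)$ such orbits. By Lemma~\ref{rows}, these answers contribute
at least
$$\prod_{\ell\ {\rm special}}m_\ell^{-e/w_\ell}\ge(9B)^{-e}.$$
\end{itemize}
The product of the six bounds is $(2^5A^2\theta)^{-n}(9B)^{-e}$, as required.
\qed

\section{An upper bound for the number of elements of small support}
It remains to prove the estimate used in Eq(\ref{ord}).

\begin{theorem}\label{small}
There is an absolute constant $A$ with the following property. Let $N$ be a
transitive characteristically simple group on a set $\Delta$ of size $m\ge2$,
and suppose that $N\ne\Alt(\Delta)$ if $m\ge9$. Let $M$ be the normalizer of
$N$ in $\Sym(\Delta)$. Then $|M|\le A^m$, and for each $s\ge1$ at most $A^s$
elements of $M$ move exactly $s$ points.
\end{theorem}

We need the two propositions below, and the fact that every finite simple group
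is generated by two elements \cite{AG}. This fact and Proposition~\ref{LS}
depend on the classification of finite simple groups.

\begin{prop}\label{known}
\begin{itemize}
\item[\rm(1)] {\rm\cite{PS}} A primitive group of degree $n$ which does not
contain $\Alt(n)$ has order less than $4^n$.
\item[\rm(2)] {\rm\cite[Theorem 5.2A]{DM}} If $n\ge9$, then every proper
subgroup of $\Alt(n)$ of index less than $n(n-1)/2$ is a point stabilizer.
\end{itemize}
\end{prop}

\begin{prop}\label{LS} {\rm\cite[Theorem 1.1]{LS}}
There is an absolute constant $c_0$ such that, if $K$ is a normal subset of a
finite nonabelian simple group $T$ and $|K|>1$, then $K^u=T$ for every integer
$u\ge c_0\log|T|/\log|K|$.
\end{prop}

\begin{lem}\label{order}
With $N$ as in Theorem~\ref{small}, we have $|N|\le4^m$.
\end{lem}
\demo If $N$ is abelian, then $|N|=m$. So let $N=T^a$, with $T$ nonabelian
simple.

(1) Suppose that $a=1$. If $T$ is not alternating, apply
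Proposition~\ref{known}.(1) to its action on a system of maximal blocks. Now
let $T\cong\Alt(n)$, so that $n\le m$. If $n\le8$, then $n!/2\le4^n\le4^m$. If
$n\ge9$, then the action is not the natural one. So
Proposition~\ref{known}.(2) gives $m\ge n(n-1)/2$, and
$|T|\le n^{n-1}\le4^m$.

(2) Suppose that $a\ge2$. Let $\mu$ be the least index of a proper subgroup of
$T$, and set $\rho=\min\{\mu,|T|^{1/2}\}$. Then $\rho\ge5$ and
$|T|\le\rho^\rho$. We recall why a core-free subgroup $X$ of $T^a$ has index at
least $\rho^a$. If the projection of $X$ to some factor is proper, then
$|T^a:X|\ge\mu\,|T^{a-1}:X\cap T^{a-1}|$, where $T^{a-1}$ is the product of the
other factors, and induction applies. Otherwise $X$ is a direct product of full
diagonal subgroups, by Scott's lemma. Each of these involves at least two
factors, so $|X|\le|T|^{a/2}$. Thus $m\ge\rho^a$, and
$$\log_2|N|\le a\rho\log_2\rho\le\rho^a\le m,$$
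as $\rho\ge5$ and $a\ge2$. \qed

\begin{lem}\label{ball}
Let a nonabelian simple group $T$ act without fixed points on a set of size
$m$. Let $K(s)$ be the set of elements of $T$ which move at most $s$ points.
Then $|K(s)|\le|T|^{c_1s/m}$, where $c_1=2(c_0+1)$.
\end{lem}
\demo The set $K=K(s)$ is a normal subset, and we may assume that $|K|>1$. By
Proposition~\ref{LS}, $K^u=T$ for some $u\le(c_0+1)\log|T|/\log|K|$. So every
element of $T$ moves at most $us$ points. On the other hand, $T$ has at most
$m/2$ orbits. By the orbit-counting lemma, some element moves at least $m/2$
points. Hence $us\ge m/2$, which gives the bound. \qed

\vskip3mm
\f{\bf Proof of Theorem~\ref{small}:} The centralizer of $N$ in $\Sym(\Delta)$
is semiregular, so $|M|\le m|\Aut(N)|$. If $N$ is abelian, then
$|\Aut(N)|\le m^{\log_2m}$. If $N=T^a$ is nonabelian, then $a\le\log_2m$ by the
proof of Lemma~\ref{order}, and $|\Aut(T)|\le|T|^2$ as $T$ is $2$-generated. So
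$$|\Aut(N)|\le|N|^2\,a!\le16^m\,m^{\log_2m}.$$
In both cases $|M|\le A_0^m$ for an absolute constant $A_0\ge1$.

Set $\delta=1/(10c_1)$. If $s\ge\delta m$, then $|M|\le(A_0^{1/\delta})^s$. So
assume that $s<\delta m$, and let $g\in M$ move exactly $s$ points. A
nontrivial affine transformation moves at least half of the points, so $N$ is
nonabelian. Write $N=T_1\times\cdots\times T_a$. Each $T_j$ is normal in the
transitive group $N$, and so it has no fixed points. Let $K_j(\cdot)$ denote
the subsets of $T_j$ given by Lemma~\ref{ball}, and fix generators
$y_{j1},y_{j2}$ of $T_j$. Note that a commutator $[x,y]$ moves at most twice as
many points as $x$ does.

First we show that $g$ normalizes each $T_j$. Suppose that $T_j^g\ne T_j$, and
let $x,y\in T_j$. Then $[g,x]=(x^{-1})^gx$, where $(x^{-1})^g$ centralizes
$T_j$. Hence $[x,y]=[[g,x],y]\in K_j(4s)$. But $x$ is determined by
$[x,y_{j1}]$ and $[x,y_{j2}]$, since these determine the inner automorphism
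induced by $x$. Therefore
$$|T|\le|K_j(4s)|^2\le|T|^{8c_1s/m}<|T|,$$
a contradiction.

It follows that $[g,y_{j1}]$ and $[g,y_{j2}]$ lie in $K_j(2s)$ for every $j$.
These $2a$ commutators determine the automorphism of $N$ induced by $g$. By
Lemmas~\ref{ball} and \ref{order}, the number of possible automorphisms is at
most
$$|T|^{4c_1as/m}=|N|^{4c_1s/m}\le4^{4c_1s}.$$
Suppose that $g$ and $g'$ both move $s$ points and induce the same
automorphism. Then $g'g^{-1}$ centralizes $N$ and moves at most $2s<m$ points,
so $g'=g$. Thus the theorem holds with $A=\max\{A_0^{1/\delta},4^{4c_1}\}$.
\qed

\end{document}
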